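\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\setlist{noitemsep,topsep=3pt,parsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Thin}{\texttt{thin}}
\newcommand{\Grow}{\texttt{grow}}
\newcommand{\Tidy}{\texttt{tidy}}
\newcommand{\Permute}{\texttt{permute}}
\newcommand{\Merge}{\texttt{merge}}
\newcommand{\Loosen}{\texttt{loosen}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{The Locality of Optimal Edge-Coloring}
\author{Claude}
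\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vizing's theorem is known to be local: a simple graph of maximum degree $\Delta$ can be edge-colored with $\Delta+1$ colors in $\poly(\Delta,\log n)$ rounds of the \textsf{LOCAL} model. For multigraphs, distributed algorithms have reached only the bounds of Shannon and Vizing, which can exceed the chromatic index $\chi'$ by a factor of $3/2$.

We give a deterministic $\poly(\Delta,\log n)$-round algorithm that colors every multigraph with $\max\{\chi',\Delta+2\}$ colors. The coloring is optimal whenever $\chi'\ge\Delta+2$, and it is always within one color of the Goldberg--Seymour bound. More generally, for $2\le s\le\Delta$ we obtain $\max\{\chi',\Delta+s\}$ colors in $\poly(\Delta/s,\log n)$ rounds, and we show that $\Omega(\Delta/s)$ rounds are necessary. The algorithm removes one matching at a time and contracts the dense odd sets that appear. It uses the Goldberg--Seymour theorem only as an existence statement.
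\end{abstract}

\section{Introduction}

\paragraph{Problem description} Let $G=(V,E)$ be a loopless multigraph of maximum degree $\Delta$. A $k$-edge-coloring is a partition of $E$ into $k$ matchings, and the chromatic index $\chi'(G)$ is the least $k$ for which one exists.

We work in the \textsf{LOCAL} model. The vertices have unique identifiers and unlimited computing power, and they exchange messages of any length with their neighbors in synchronous rounds. They know $\Delta$ and an upper bound $n$ on $|V|+|E|$. At the end, every vertex must know the colors of its edges.

In scheduling applications, parallel edges stand for repeated transmissions over one link, and the number of colors is the length of the schedule. For simple graphs the optimum is $\Delta$ or $\Delta+1$. For multigraphs it ranges from $\Delta$ to $3\Delta/2$, so a guarantee in terms of $\Delta$ alone can be far from optimal. This leads to the following question.
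\begin{quote}
How close to the chromatic index of the given network can a local algorithm get?
\end{quote}
We review earlier work according to the number of colors.

\paragraph{$2\Delta-1$ Threshold} This many colors suffice for the greedy algorithm. Fischer, Ghaffari and Kuhn \cite{FGK17} attained the bound deterministically in $\polylog(n)$ rounds, and asked how much further one can go.

\paragraph{$\Delta+1$ Threshold for Simple Graphs} After the work of \cite{CHLPU18,GKMU18}, Su and Vu \cite{SV19} colored simple graphs with $\Delta+2$ colors in $\poly(\Delta,\log n)$ rounds. They cut long alternating paths at random \emph{blocking edges} and showed that these edges can be made to form a matching. Bernshteyn \cite{Ber22} then reached Vizing's bound of $\Delta+1$. The dependence on $n$ was improved in \cite{Chr23,BD25}, and for bipartite graphs in \cite{BBN26}.

\paragraph{$\min\{3\Delta/2,\Delta+\mu\}$ Threshold for Multigraphs} Shannon \cite{Sha49} proved $\chi'\le 3\Delta/2$, and Vizing \cite{Viz64} proved $\chi'\le\Delta+\mu$, where $\mu$ is the largest multiplicity. Dhawan \cite{Dha23} attained both bounds in $\polylog(n)$ rounds on multigraphs of bounded degree. To our knowledge, no distributed algorithm with a better guarantee is known for general multigraphs. When $\mu=\Delta/2$, both bounds can be $\Delta/2$ above the optimum.

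\paragraph{$\chi'$ Threshold} Let $\Gamma(G)$ be the maximum of $2e(S)/(|S|-1)$ over vertex sets $S$ of odd size at least $3$, where $e(S)$ counts the edges inside $S$. (It is $0$ if there is no such set.) A matching has at most $(|S|-1)/2$ edges inside $S$, so $\chi'\ge\Gamma$. Goldberg \cite{Gol73} and Seymour \cite{Sey79} conjectured that $\chi'\le\max\{\Delta+1,\lceil\Gamma\rceil\}$. Kahn \cite{Kah96} proved this asymptotically, and Chen, Jing and Zang \cite{CJZ25} proved it in full. A sequential polynomial-time algorithm is given in \cite{CHYZ24}. It exchanges colors along alternating paths, but its number of exchanges is bounded in terms of the size of the graph, so the truncation method of \cite{SV19} does not apply to it directly.

\subsection{Our Results}

We show that from $\Delta+2$ colors on, an edge-coloring can be found locally whenever it exists.

\begin{theorem}\label{thm:main}
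There is a deterministic distributed algorithm that edge-colors every multigraph $G$ with $\max\{\chi'(G),\Delta+2\}$ colors in $\poly(\Delta,\log n)$ rounds.
\end{theorem}

The vertices need not know $\chi'(G)$. With more colors the algorithm becomes faster.

\begin{theorem}\label{thm:fast}
For every integer $s$ with $2\le s\le\Delta$, there is a deterministic distributed algorithm that edge-colors every multigraph $G$ with $\max\{\chi'(G),\Delta+s\}$ colors in $\poly(\Delta/s,\log n)$ rounds.
\end{theorem}

Thus, for $2/\Delta\le\epsilon\le 1$, we get a $(1+\epsilon)$-approximation in $\poly(1/\epsilon,\log n)$ rounds, and the exact optimum if $\chi'\ge(1+\epsilon)\Delta$. The polynomial dependence on $\Delta/s$ is needed by every algorithm.

\begin{theorem}\label{thm:lower}
Let $1\le s\le\Delta$. An algorithm that finds a $(\Delta+s)$-edge-coloring of every bipartite multigraph of maximum degree at most $\Delta$ with probability at least $2/3$ needs $\Omega(\Delta/s)$ rounds, even when $n=O(\Delta^2)$.
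\end{theorem}

Some dependence on $n$ is needed as well: deterministic algorithms with fewer than $2\Delta-1$ colors take $\Omega(\log_\Delta n)$ rounds on trees \cite{CHLPU18}. Coloring with $\Delta$ colors is a global problem already on even cycles. This leaves a single number of colors, $\Delta+1$, which we do not settle for multigraphs. In particular, on simple graphs \cite{Ber22} remains one color better than Theorem~\ref{thm:main}. Table~\ref{tbl} summarizes the situation. We have not optimized the polynomials.

\begin{table}[h]
\centering
\caption{Finding a $k$-edge-coloring of a multigraph that has one.}\label{tbl}
\begin{tabular}{|l|l|l|}
\hline
$k$ & Previous & New\\ \hline\hline
$\Delta$ & $\Omega(n)$ rounds on cycles & \\ \hline
$\Delta+1$ & local for simple graphs \cite{Ber22} & \\ \hline
$\Delta+s$, $2\le s\le\Delta$ & local if $s\ge\min\{\mu,\lfloor\Delta/2\rfloor\}$ \cite{Dha23} & $\poly(\Delta/s,\log n)$ and $\Omega(\Delta/s)$ rounds\\ \hline
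\end{tabular}
\end{table}

\subsection{A High-Level View of the Method}

Contracting small dense sets reduces Theorem~\ref{thm:main} to the case $\Gamma\le\Delta+1$. We then use the colors $1,\dots,\Delta+1$, together with a color $\star$ for blocking edges as in \cite{SV19}.

Suppose that $j$ colors remain, that the uncolored graph is $j$-edge-colorable, and that its degrees are at most $r=j-1$. We contract its dense odd sets. The Goldberg--Seymour theorem colors each such set so that the edges leaving it get distinct colors, and hence the set behaves like a single vertex. The contracted graph has a matching that covers all vertices of degree $r$. We give it color $j$ and continue. Shrinking odd sets and removing matchings are classical tools \cite{Sey79,Pla13}. There are three obstacles to using them locally.

First, the matching may depend on distant parts of the graph. We therefore place random blocking edges, which leave vertices of degree less than $r$ throughout the graph. The idea that such vertices make augmentation local comes from Cs\'oka, Lippner and Pikhurko \cite{CLP16}, and a related idea is used for bipartite graphs in \cite{BBN26}.

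Second, contractions are nested, so the diameter of a contracted vertex can grow exponentially. Blocking edges help here too. They keep alternating paths short, so distant parts of a contracted vertex can permute their colors independently, and we can split the vertex.

\paragraph{Valves} The third obstacle is the main one. The blocking edges must form a matching. A union bound over walks, as in \cite{SV19}, shows that a long path of $G$ has many edges that can still be blocked. A long path of the contracted graph may have none, because it can jump from one blocked place to the next through contracted vertices. In this case we split a contracted vertex between two blocked places and insert a small virtual gadget, which we call a \emph{valve}. The valve supplies vertices of degree less than $r$. It is built so that, however it is colored later, at most two colors are in conflict between the two sides. When the valve is removed, we resolve these conflicts by cutting two alternating paths inside the contracted vertex, in a zone reserved in advance. The zone has constant thickness, which is what allows the union bound to go through.

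\section{Notation and the Goldberg--Seymour Theorem}

All multigraphs are loopless, and $[j]=\{1,\dots,j\}$. Distances and diameters are always measured in the network $G$. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-c}$, for any desired constant $c$. We write $e(A,B)$ for the number of edges between $A$ and $B$, and $\partial S$ for the set of edges with exactly one end in $S$. A set is odd or even according to its size. For a family $\cS$ of disjoint vertex sets of $H$, the multigraph $H/\cS$ is obtained by contracting each of them and deleting loops.

\begin{theorem}[Chen, Jing and Zang \cite{CJZ25}]\label{thm:GS}
If $j$ is an integer with $j\ge\Delta(H)+1$ and $j\ge\Gamma(H)$, then $H$ has a $j$-edge-coloring.
\end{theorem}

We use three standard facts about network decomposition.
\begin{enumerate}[label=(T\arabic*)]
\item For every $R\ge1$, the set $V(G)$ can be partitioned into sets of diameter $O(R\log n)$, grouped into $O(\log n)$ classes, such that sets of the same class are at distance more than $R$ \cite{LS93}.
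\item A process that visits the vertices once each in an arbitrary order, reading and writing only within distance $R$ of the visited vertex, can be executed deterministically in $R\cdot\polylog(n)$ rounds \cite{GKM17,RG20}.
\item A randomized $R$-round algorithm that finds a $k$-edge-coloring w.h.p.\ can be made deterministic with $R\cdot\polylog(n)$ rounds \cite{GHK18,RG20}.
\end{enumerate}

In the rest of this section, $r\ge1$ is an integer, $H$ has maximum degree at most $r$, and $\rho\ge r$ is real. A vertex is \emph{full} if its degree is $r$. Let
\[
g(S)=r|S|-2e(S)=|\partial S|+\sum_{v\in S}(r-\deg(v)).
\]
\emph{Splitting} a vertex means distributing its edges among several new vertices.

\begin{claim}\label{clm:split}
Deleting edges and splitting vertices preserve the property $\Gamma(H)\le\rho$.
\end{claim}
\begin{proof}
An odd set $T$ of the new graph comes from a set $T_0$ of the old one. If $|T_0|=|T|$, the old bound applies. Otherwise $2e(T)\le r|T_0|\le\rho(|T|-1)$.
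\end{proof}

\subsection{Contracting Dense Sets}

Let $x(S)=2e(S)-\rho(|S|-1)$. A \emph{$\rho$-core} is an odd set $S$ with $|S|\ge3$ such that $x(B)<x(S)$ for every odd proper subset $B$. Taking $|B|=1$ gives $x(S)>0$. A family $\cS$ of disjoint $\rho$-cores is \emph{$\eta$-greedy} if every $\rho$-core $T$ meets some $S\in\cS$ with $x(S)\ge x(T)-\eta$. A \emph{rainbow $j$-coloring} of $S$ assigns colors from $[j]$ to the edges with an end in $S$, so that it is proper at the vertices of $S$ and the edges of $\partial S$ get distinct colors.

\begin{lemma}\label{lem:core}
Let $S$ be a $\rho$-core and $\cS$ an $\eta$-greedy family of $\rho$-cores.
\begin{enumerate}[label=(\alph*)]
\item $S$ is connected, each of its vertices has two distinct neighbors in $S$, and $x(S)+|\partial S|+(\rho-r)(|S|-1)\le r$.
\item $S$ has a rainbow $j$-coloring for every integer $j\ge\max\{r+1,\Gamma(H)\}$.
\item $\Delta(H/\cS)\le r$ and $\Gamma(H/\cS)\le\rho+\eta/2$.
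\end{enumerate}
\end{lemma}
\begin{proof}
The inequality in (a) follows from $2e(S)+|\partial S|\le r|S|$. Let $A\subseteq S$ be even and nonempty, and put $B=S\setminus A$ and $Z=V(H)\setminus S$. Since $x(S)>x(B)$,
\begin{equation}\label{eq:core}
2e(A)+2e(A,B)>\rho|A|\ge r|A|\ge 2e(A)+e(A,B)+e(A,Z).
\end{equation}
Hence $e(A,B)>e(A,Z)\ge0$. A disconnected odd set has a nonempty even union of components, so $S$ is connected. If $u$ were the only neighbor of $v$ in $S$, then $A=\{u,v\}$ would make the left side of \eqref{eq:core} at most $2r$, which is impossible. This proves (a).

For (b), contract $Z$ to a vertex $z$. Its degree is less than $r$ by (a). Odd sets without $z$ are odd sets of $H$. An odd set $A\cup\{z\}$ satisfies $2e(A)+2e(A,Z)\le r|A|$, by \eqref{eq:core} and $e(A,Z)<e(A,B)$. So Theorem~\ref{thm:GS} gives a $j$-edge-coloring, which is a rainbow coloring of $S$.

The degree bound in (c) follows from (a). Let $T'$ be an odd set of $H/\cS$ with $|T'|\ge3$. Its preimage $T$ is odd, and
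\[
x(T')=x(T)-\sum_{S\in\cS,\ S\subseteq T}x(S).
\]
If $x(T)\le0$, then $x(T')\le0$. Otherwise, a smallest odd subset of $T$ that maximizes $x$ is a core. It meets some $S\in\cS$ with $x(S)\ge x(T)-\eta$, and then $S\subseteq T$. In both cases $x(T')\le\eta\le\eta(|T'|-1)/2$.
\end{proof}

To compute an $\eta$-greedy family, divide $(0,r]$ into intervals of length $\eta$, or into the possible values of $x$ if $\eta=0$. Go through the intervals from the top, and add disjoint cores with $x$ in the current interval for as long as possible. If all cores have diameter at most $R$, each interval takes $R\cdot\polylog(n)$ rounds by (T2).

\begin{corollary}\label{cor:reduce}
Let $2\le s\le\Delta$. Coloring $G$ with $\max\{\chi'(G),\Delta+s\}$ colors reduces, with a deterministic overhead factor of $\poly(\Delta/s,\log n)$, to finding a $(\Delta+s)$-edge-coloring of a multigraph with maximum degree at most $\Delta$ and $\Gamma\le\Delta+s/2$.
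\end{corollary}
\begin{proof}
Take $r=\Delta$, $\rho=\Delta+s/4$ and $\eta=s/2$. The cores are connected and have $O(\Delta/s)$ vertices, and there are $O(\Delta/s)$ intervals. Compute an $\eta$-greedy family $\cS$ and color $G/\cS$. Each $S\in\cS$ then takes a rainbow $j$-coloring with the least possible $j\ge\Delta+s$, and permutes the colors to match those already on $\partial S$. By Lemma~\ref{lem:core}(b), $j\le\max\{\Delta+s,\chi'(G)\}$.
\end{proof}

\subsection{Covering the Full Vertices}

Let $M$ be a matching and $u$ an uncovered full vertex. An alternating path from $u$ is \emph{improving} if it ends at another uncovered vertex, or if it has even length and ends at a vertex that is not full. Switching $M$ along it covers $u$ and uncovers no full vertex.

We need the following property of Edmonds' search \cite{Edm65}. Suppose that no augmenting path starts at $u$. Let $Y$ be the set of vertices reached from $u$ by alternating paths of even length, and let $A$ be the set of their neighbors outside $Y$. Then $Y$ induces exactly $|A|+1$ components, all of them odd.

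\begin{lemma}\label{lem:augment}
Suppose that $\Gamma(H)\le r$, and that $W\subseteq V(H)$ and $\ell\ge1$ satisfy $|W\cap R|\le\ell\cdot g(R)$ for all $R\subseteq V(H)$. Then every uncovered full vertex $u$ has an improving path, each vertex of which is joined to $u$ by a path with $O(r\ell\log|V(H)|)$ vertices in $W$.
\end{lemma}
\begin{proof}
Let $U_i$ be the set of vertices joined to $u$ by a path with at most $i$ vertices in $W\setminus\{u\}$. Every edge leaving $U_i$ ends in $W\cap U_{i+1}$. Let $H_i$ consist of $H[U_i]$ and the edges of $M$ leaving $U_i$, and let $e_i$ count edges of $H_i$. Define $Y_i$ and $A_i$ as above in $H_i$. Put $R_i=Y_i\cup A_i$ and $w_i=|W\cap U_i\cap R_i|$. The sets $Y_i$ and $R_i$ increase with $i$.

Suppose that $H_i$ has no improving path from $u$. Then all vertices of $Y_i$ are full, so
\[
\lambda=r|Y_i|-2e_i(Y_i)-e_i(Y_i,A_i)
\]
counts the incidences between $Y_i$ and edges outside $H_i$. Each component $C$ of $H_i[Y_i]$ is odd, so $r|C|-2e_i(C)\ge r$. Summing over the components gives $\lambda+e_i(Y_i,A_i)\ge r(|A_i|+1)$. Therefore
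\[
g(R_i)\le\lambda+r|A_i|-e_i(Y_i,A_i)\le2\lambda-r.
\]
Consider an edge outside $H_i$ with an end $y\in Y_i$. If $y\notin U_i$, then $y$ is matched into $U_i$. If $y\in U_i$, then the edge leaves $U_i$ and belongs to $H_{i+1}$. In both cases the edge has an end in $W\cap R_{i+1}\cap(U_{i+1}\setminus U_i)$. There are at least $\lambda/2$ such edges, so
\[
w_{i+1}-w_i\ge\frac{\lambda}{2r}\ge\frac{g(R_i)+r}{4r}\ge\frac{w_i}{4r\ell}+\frac14 .
\]
Since $w_i\le|V(H)|$, some $H_i$ with $i=O(r\ell\log|V(H)|)$ has an improving path.
\end{proof}

\section{Algorithm}

This section proves the following theorem. Together with (T3) and Corollary~\ref{cor:reduce} for $s=2$, it implies Theorem~\ref{thm:main} (the case $\Delta\le1$ is trivial).

\begin{theorem}\label{thm:core}
A multigraph $G$ with maximum degree at most $\Delta$ and $\Gamma(G)\le\Delta+1$ can be $(\Delta+2)$-edge-colored w.h.p.\ in $\poly(\Delta,\log n)$ rounds.
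\end{theorem}

The algorithm goes through the \emph{levels} $j=\Delta+1,\dots,2$. At level $j$ we put $r=j-1$.

\subsection{The Framework}

\paragraph{Blocked vertices} An edge that receives the color $\star$ is a \emph{blocking edge}, and it takes no further part in the coloring. We maintain a growing set of \emph{blocked} vertices of $G$, initially empty. A \emph{cluster} is a class of the equivalence relation on blocked vertices generated by $\dist(u,v)\le8$. An edge of $G$ is \emph{free} if neither end is blocked. Otherwise it \emph{touches} the unique cluster that contains one of its ends. There are two random operations, with a parameter $p$ fixed in Section~\ref{sec:blocking}.
\begin{itemize}
\item \Thin: Mark each edge of $G$ independently with probability $p$. Every marked free edge with no marked adjacent edge becomes a blocking edge, and its ends become blocked.
\item \Grow: Mark each cluster independently with probability $p$. Block all vertices within distance $4$ of a marked cluster.
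\end{itemize}

\paragraph{The working graph} We maintain a multigraph $F$, initially $G$, from which blocking edges are deleted. Besides the \emph{real} vertices and edges of $G$, it will contain \emph{virtual} ones. Every edge consists of two half-edges. Every half-edge has a color in $[\Delta+1]$, and the half-edges at a vertex have distinct colors.

Each edge is \emph{open}, \emph{inner} or \emph{outer}. Open edges are still to be colored, and their halves are called \emph{ports}. Inner edges lie inside contracted sets, and outer edges belong to the matchings already removed. The two halves of an inner or outer edge have the same color.

Each edge of $F$ has a fixed \emph{position}, which is an edge of $G$. A real edge is its own position. An edge of $F$ is free, or touches a cluster, if its position does. The \emph{width} of a path in $F$ is the diameter of the set of ends of the positions of its edges.

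\paragraph{Hubs} Some vertices of $F$, including all ends of open edges, are \emph{terminals}. The terminals are partitioned into \emph{hubs}, which play the role of contracted vertices. The \emph{hub graph} $H$ has the hubs as vertices and the open edges as edges. The \emph{body} of a set of terminals consists of the vertices reached from it by paths of inner edges of width at most $L$, including trivial paths. The parameter $L$ is also fixed in Section~\ref{sec:blocking}.

\paragraph{Valves} A hub is \emph{plain} if all its open edges are real. It is \emph{eligible} for a cluster $K$ if it is plain, none of its open edges is free, and some but not all of them touch $K$. Let $X$ be eligible for $K$, and let $B$ be the set of its ports whose edges touch $K$. Thus $1\le|B|\le r-1$. We insert a \emph{valve} at $X$ for $K$ as follows.
\begin{enumerate}
\item Create two virtual vertices $m$ and $b$, each forming a hub.
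\item For each port $h\in B$, at a vertex $v$ and on an edge $e$, detach $e$ from $h$ and attach it to $b$. Add a virtual open edge $vm$ whose half at $v$ is $h$ and whose position is that of $e$.
\item Add $r-1-|B|$ virtual open edges between $m$ and $b$, all with the position of one of the moved edges. Give the new half-edges at $m$, and those at $b$, distinct colors in $[j]$.
\end{enumerate}
Both $m$ and $b$ now have degree $r-1$. The terminals of $X$ are the \emph{anchors} of the valve, the half-edges in $B$ are its \emph{stubs}, and the other ports of $X$ are its \emph{kept half-edges}. The valve is \emph{active} while some stub is a port. \emph{Removing} the valve means deleting its virtual vertices and edges and reattaching the moved edges to their stubs. This requires a recoloring, described in Section~\ref{sec:remove}.

\paragraph{Invariants} Between the operations of level $j$, the following hold.
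\begin{enumerate}[label=(I\arabic*)]
\item Outer edges have colors greater than $j$. The ports of each hub have distinct colors in $[j]$.
\item $H$ is loopless, $\Delta(H)\le r$ and $\Gamma(H)\le j$.
\item Distinct hubs have disjoint bodies. The anchors of an active valve are terminals of one hub.
\item The position of every edge at a real vertex $v$ is incident to $v$. All edges at a virtual vertex touch the same cluster.
\end{enumerate}
Invariant (I4) is immediate from the construction of valves, because clusters only grow and merge. It implies that a free edge of $F$ is real and has its original ends. It also implies that two adjacent edges of $F$ that are not free touch the same cluster.

\paragraph{Operations} The algorithm is built from four further operations.
\begin{itemize}
\item \Tidy: Keep as terminals only the ends of open edges and the anchors of active valves. Let the hubs be the finest partition of them that satisfies (I3). In $H$, this only splits vertices and discards isolated ones.

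\item \Permute: Each hub is given a permutation of $[j]$, written as a product of at most $\Delta$ transpositions. In each of $\Delta$ steps we call \Thin, and then every hub applies its next transposition $(\alpha\,\beta)$. It exchanges $\alpha$ and $\beta$ on all half-edges at the vertices reached from its terminals by inner edges of these two colors.

\item \Merge$(\cS)$: Here $\cS$ is a family of disjoint vertex sets of $H$, each with a rainbow $j$-coloring. Use \Permute\ to give the ports of the hubs in each $S\in\cS$ their colors in the rainbow coloring. Make the open edges inside $S$ inner, and unite the hubs of $S$. Remove the valves whose vertex $m$ lies in some $S$, treating valves inserted at the same level in parallel. Finally call \Tidy.

\item \Loosen: Call \Grow. Every hub that was eligible for a marked cluster just before this call chooses one such cluster and inserts a valve for it. Then call \Thin.
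\end{itemize}

Virtual edges are never moved, since only plain hubs receive valves, and \Thin\ never deletes them. The vertex $m$ of a valve is never an anchor, and it has no inner edge before the \Merge\ that removes it. So, while $m$ has open edges, it is a hub by itself. It has at most two neighbors in $H$, namely the hub of the anchors and the hub of $b$.

A valve is \emph{critical} if $m$ is full in $H$ and its component of $H$ has more than $r$ edges. In this case $m$ has two distinct neighbors, and the three hubs form the \emph{triple} of the valve. The whole procedure is Algorithm~\ref{alg}.

\begin{algorithm}[h]
\caption{Contracting and Matching}\label{alg}
\begin{algorithmic}[1]\small
\State Let $F=G$, with all edges open and every vertex a hub. Give the half-edges at each vertex distinct colors.
\For{$j=\Delta+1,\Delta,\dots,2$, with $r=j-1$,}
  \For{$\Theta(\Delta\log n)$ iterations}\label{ln:loop}
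    \State \Merge\ a $0$-greedy family of $(r+1/3)$-cores of $H$.\label{ln:small}
    \State \Merge\ a maximal family of disjoint triples of critical valves.\label{ln:triples}
  \EndFor
  \State \Loosen.\label{ln:loosen}
  \State Find a $0$-greedy family $\cS$ of $r$-cores of $H$, and a matching $M$ covering the full vertices of $H/\cS$.\label{ln:match}
  \State \Merge$(\cS)$.\label{ln:merge}
  \State \Permute\ so that a port has color $j$ exactly if its edge is in $M$. Make the surviving edges of $M$ outer. \Tidy.\label{ln:final}
\EndFor
\State Remove the remaining valves level by level, in reverse order of insertion.\label{ln:end}
\end{algorithmic}
\end{algorithm}

We analyze the algorithm by induction over its operations. Each statement below assumes that the invariants and the high-probability events have held so far.

\subsection{Placing the Blocking Edges}\label{sec:blocking}

Removing the valves of one level will take $\Delta+2$ calls to \Thin. So the calls to \Thin\ and \Grow\ follow a fixed schedule of length $t=O(\Delta^4\log n)$, which does not depend on $p$ or $L$. Let
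\[
p=\frac{1}{9e\,t\Delta\,(2\Delta)^9}.
\]

\begin{lemma}\label{lem:cluster}
W.h.p., every cluster has diameter at most $D=O(\log n)$ at all times.
\end{lemma}
\begin{proof}
A \emph{hit} is the creation of a blocking edge in \Thin, or the marking of a cluster in \Grow. Its \emph{site} is the pair of ends of the edge, or the cluster at the time of marking. We claim that any two vertices $u,v$ of a cluster $K$ are joined by a walk in $G$ of length at most $9h-8$, for some $h\ge1$, that meets the sites of $h$ distinct hits, with all these sites contained in $K$.

We use induction over the calls. After a call, $K$ is a union of pieces. Each piece is an unmarked old cluster, the $4$-neighborhood of a marked old cluster, or the pair of ends of a new blocking edge. The claim holds for two vertices of one piece. In the first case this is the induction hypothesis. In the second case we add at most $8$ steps and one hit, and in the third we take $h=1$. Different pieces use different hits. Now $u$ and $v$ are connected by a sequence of $a$ distinct pieces in which consecutive pieces are at distance at most $8$. Concatenating gives a walk of length at most $\sum_{i=1}^a(9h_i-8)+8(a-1)=9\sum_ih_i-8$. This proves the claim.

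Fix the vertex sequence of a walk with $\sigma$ vertices. In each call, at most $\Delta\sigma$ coins can cause a hit whose site meets it, and the past determines which coins these are. So the number of such hits is dominated by a binomial variable with parameters $t\Delta\sigma$ and $p$. It is at least $\sigma/9$ with probability at most $(9e\,t\Delta p)^{\sigma/9}=(2\Delta)^{-\sigma}$. There are at most $n\Delta^\sigma$ sequences. Summing over $\sigma>D$ bounds the failure probability by $n2^{-D}$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $L=\Theta(D\Delta^2p^{-1}\log n)$, with a large enough constant. W.h.p., after every call to \Thin, every path of inner edges that uses only two colors has width at most $L$.
\end{lemma}
\begin{proof}
At most $2|E|$ valves are inserted per level, so $F$ has size $\poly(n)$. Before the call there are therefore $\poly(n)$ such paths. Consecutive edges that are not free touch one cluster, so a path with $f$ free edges has width at most $(f+1)(D+3)$. Among these $f$ edges we can select $f/(4\Delta^2)$ whose closed neighborhoods in the line graph of $G$ are disjoint. Each selected edge is deleted independently with probability at least $p(1-p)^{2\Delta}\ge p/2$. Hence, w.h.p., no path of width more than $L$ survives.
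\end{proof}

By (I1), no outer edge has a color used in \Permute. By Lemma~\ref{lem:short}, each hub changes colors only inside its own body. So, by (I3), \Permute\ applies the permutation of each hub to \emph{all} half-edges at its terminals, and the two halves of every inner edge still agree.

Hubs can be simulated efficiently. Locate each virtual vertex in the cluster for which it was created. Terminals with intersecting bodies are then at distance $O(L)$. After \Tidy, a plain hub has at most $\Delta$ terminals, and so it has diameter $O(\Delta L)$. Valves are inserted only directly after \Tidy, so the same bounds hold for the anchors of a valve. Any hub contains the anchors of at most $\Delta$ active valves, and therefore has $O(\Delta^2)$ terminals. It follows that, for some $L'=O(\Delta^3L)$ with $L'\ge D+10$, every hub has a \emph{home} in $V(G)$ within distance $L'$ of its body and of both ends of the positions of its open edges.

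\subsection{Removing a Valve}\label{sec:remove}

For a valve inserted at a hub $X$, let $N$ be the body of $X$ at that moment. Call an edge \emph{old}, for this valve, if it was inner at that moment.

\begin{lemma}\label{lem:remove}
A valve inserted at level $i$ can be removed at its scheduled time. Apart from $\Delta+2$ calls to \Thin, the removal only does the following.
\begin{itemize}
\item It exchanges colors of $[i]$ on stubs and on old edges inside $N$.
\item It creates at most two blocking edges, which are old and were free just before the \Grow\ that led to the valve.
\end{itemize}
Moreover, all blocking edges of the algorithm together form a matching.
\end{lemma}
\begin{proof}
We use induction over the removals. Call a valve \emph{early} if it is removed within \Merge. Its vertex $m$ then has two distinct neighbors in the merged set, by Lemma~\ref{lem:core}(a) or by the definition of a triple. So all open edges at $m$ become inner in that \Merge. Until then, $m$ has open edges both to the anchors and to $b$. Together with (I3), this gives the following.
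\begin{quote}
$(*)$ The anchors of an active valve, and the anchors and virtual vertices of an early valve, are terminals of hubs that are not plain. While this is so, they lie outside the body of every hub that receives a new valve.
\end{quote}

Fix a valve $\nu$ inserted at level $i$ for a cluster $K$. When it is to be removed, no edge at $m$ is open. We claim that the following also hold at that time.
\begin{enumerate}[label=(\alph*)]
\item Every half-edge at $N\cup\{m,b\}$ is on the same edge as directly after the insertion. No edge at $m$ or $b$ has been deleted.
\item The stubs and the half-edges at $m$ and $b$ have colors in $[i]$. Every half-edge at $N$ with a color in $[i]$ is a stub, is kept, or is on an old edge.
\item No stub has the color of a kept half-edge.
\end{enumerate}

Consider another valve $\nu'$ that is inserted or removed during the life of $\nu$. If it has the same level, it concerns a disjoint body. If it was inserted before $\nu$, then it is early, by the order in Line~\ref{ln:end}. By $(*)$, its anchors and virtual vertices avoid $N\cup\{m,b\}$. Its removal therefore affects, at these vertices, only edges that are old for $\nu$. Finally, suppose that $\nu'$ is inserted after $\nu$ and has an anchor in $N\cup\{b\}$. That anchor is $b$ or an anchor of $\nu$, because the other vertices of $N$ are not terminals and never become terminals again. By $(*)$, $\nu$ is not early. Hence $\nu'$ is removed before $\nu$, which puts its moved edges back.

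The edges at $m$ and $b$ are open and not free when $\nu$ is inserted. So they are deleted neither by \Thin\ nor, by induction, by another removal. This proves (a).

At the insertion, a half-edge at $N$ that is not on an old edge is a port or has a color greater than $i$. Afterwards, \Permute\ and the removal of later valves only exchange colors within $[i]$. This proves (b).

Statement (c) holds at the insertion by (I1). While $\nu$ is active, \Permute\ applies one permutation at all its anchors. Valves inserted during this time never recolor anything at these anchors, by $(*)$. If $\nu$ becomes inactive without being removed, its stubs are on outer edges and have colors above the current level. Neither \Permute\ nor the removal of a valve inserted from then on involves these colors. This proves (c).

We now describe the recoloring. For a stub $h$, let $c(h)$ be the color at $b$ of the edge moved from $h$. Let $P$ be the set of current stub colors, and let $P'=\{c(h):h\in B\}$. Both are subsets of $[i]$ of size $|B|$. Both avoid the $i-2-|B|$ colors of the edges between $m$ and $b$. Hence
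\[
|P'\setminus P|\le2 .
\]
Delete the virtual edges of $\nu$, leaving the stubs dangling. We must give each stub $h$ the color $c(h)$. Every exchange below is preceded by \Thin. By Lemma~\ref{lem:short} and (a), a two-colored path of old edges from an anchor then stays in $N$.

\emph{Step 1.} Choose a permutation of $P$ that gives the color $c(h)$ to every stub with $c(h)\in P$. Apply it as at most $\Delta$ transpositions of colors in $P$. For each one, exchange the two colors at all vertices reached from the anchors by old edges of these colors. By (b) and (c), only stubs and old edges change.

\emph{Step 2.} At most two stubs remain, and we treat them in turn. Such a stub $h$ has a color $\alpha\in P\setminus P'$ and needs a color $\gamma\in P'\setminus P$. No other stub has either color. Follow the $\alpha\gamma$-alternating path of old edges from $h$. By (b), it ends at a vertex where the next color is missing or is on a kept half-edge. In the first case, exchange $\alpha$ and $\gamma$ on $h$ and on the path.

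In the second case, consider the clusters as they were just before the \Grow\ that marked $K$. Let the \emph{height} of an edge be the distance from $K$ to the nearer end of its position. The edge of $h$ had height $0$. The edge of the kept half-edge touched another cluster, so it had height at least $8$. By (I4), two adjacent edges have heights that differ by at most $1$, or are both at least $8$. The path therefore contains an edge of height $1$ and an edge of height $3$, and these edges were free. For the first stub, make an edge of height $1$ a blocking edge. For the second stub, use an edge of height $3$. Then exchange $\alpha$ and $\gamma$ on $h$ and on the part of the path before that edge.

Now every stub has the required color, and we reattach the moved edges and delete $m$ and $b$.

It remains to check that the blocking edges form a matching. The ends of every blocking edge become blocked in one call, which is the \Thin\ that created it or the \Grow\ of its valve. So edges belonging to different calls are disjoint. The edges of one \Thin\ are disjoint by definition. Within one \Grow, distinct clusters have disjoint $4$-neighborhoods, and distinct valves have disjoint bodies. Finally, the two edges of one valve have their ends at distances $\{1,2\}$ and $\{3,4\}$ from $K$, respectively.
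\end{proof}

\begin{lemma}\label{lem:merge}
\Merge$(\cS)$ preserves (I1) and (I3). Up to isolated vertices, the new hub graph arises from $H/\cS$ by deleting edges and splitting vertices.
\end{lemma}
\begin{proof}
After \Permute, the two halves of each edge inside a set $S\in\cS$ agree, and the ports on $\partial S$ have distinct colors. Removing a valve moves ports within the united hub and keeps their colors. This gives (I1) and the description of the hub graph.

For (I3), take a path of inner edges of width at most $L$ from a terminal, just before \Tidy, and cut it at all terminals. A segment may be a new inner edge, which has both ends in one united hub. Any other segment consists of edges that were inner before the \Merge. By the old (I3), it does not lead to a terminal of another hub. So the body of a united hub lies in the union of the old bodies of its parts, and the bodies of the other hubs do not grow. The bodies therefore remain disjoint, and \Tidy\ maintains (I3).
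\end{proof}

\subsection{Finding the Matching}

A hub that is not plain cannot receive a valve, so it must rely on a valve that is already there. This fails if that valve is critical, which is why we first eliminate the critical valves.

\begin{lemma}\label{lem:loop}
The loop in Line~\ref{ln:loop} maintains the invariants, and no valve is critical when it ends. Line~\ref{ln:loosen} maintains the invariants as well.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:core}, the cores in Line~\ref{ln:small} are connected, have at most $3r$ vertices, and have rainbow $j$-colorings. After this line $\Gamma(H)\le r+1/3$, by Lemma~\ref{lem:core}(c), Lemma~\ref{lem:merge} and Claim~\ref{clm:split}.

Now let $\{X,m,X'\}$ be the triple of a critical valve. Since $\Gamma(H)\le r+1/3$, its only inside edges are the $r$ edges at $m$. Give them distinct colors. At most $e(m,X')$ edges leave the triple at $X$, so they can reuse the colors of the edges $mX'$. The same holds with $X$ and $X'$ exchanged. This is a rainbow coloring, and at most $r$ edges leave the triple. After the triples are contracted, consider an odd set $T$ of $\tau$ vertices, of which $a\le\tau$ are contracted triples. It satisfies
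\[
2e(T)\le(r+\tfrac13)(\tau+2a-1)-2ra<r(\tau-1)+\tau .
\]
By integrality $2e(T)\le j(\tau-1)$, so (I2) holds.

During the loop, no vertex $m$ and no component of $H$ gains an edge. So no valve becomes critical. A triple meets at most $2r$ triples, so Line~\ref{ln:triples} removes at least a $1/(2r)$ fraction of the critical valves. None is left after $O(\Delta\log n)$ iterations.

For Line~\ref{ln:loosen}, only the bound on $\Gamma$ needs an argument. Take a $j$-edge-coloring of $H$, which exists by Theorem~\ref{thm:GS}. For each new valve, give the edge at each stub the color of the edge moved from that stub. Give the edges between $m$ and $b$ other colors. This is a $j$-edge-coloring of the new hub graph, so $\Gamma\le j$.
\end{proof}

\begin{lemma}\label{lem:loosen}
W.h.p., after Line~\ref{ln:loosen} there is a set $W\subseteq V(H)$ with the following two properties. We have $|W\cap R|\le\ell\cdot g(R)$ for all $R\subseteq V(H)$, where $\ell=O(\Delta\log n)$. The homes in each component of $H-W$ have diameter $\poly(\Delta,\log n)$.
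\end{lemma}
\begin{proof}
Let $H_0$ be the hub graph before Line~\ref{ln:loosen}. Adjacent hubs have homes within distance $2L'$. Let $L''=\Theta(L'p^{-1}\log n)$, with a large enough constant, and apply (T1) with distance $2L''+4L'$.

For each set $C$ of the partition, take a largest family of vertex-disjoint paths in $H_0$ from hubs with home in $C$ to hubs with home at distance at least $L''$ from $C$. Stop each path at the first hub of the second kind. By Menger's theorem, we can select one hub on each path so that the selected hubs separate the two kinds. Paths for different sets of one class are disjoint, so every hub lies on $O(\log n)$ paths. All of this is fixed before the coins of Line~\ref{ln:loosen} are tossed.

Let $W$ consist of the selected hubs and the newly created hubs. Then $H-W$ is a subgraph of $H_0$ that avoids the selected hubs. A component with a home in $C$ thus has all its homes within distance $L''$ of $C$. This is the second property.

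Call a hub \emph{loose} if, in $H$, it is not full or has a neighbor that is not full. We show that w.h.p.\ each of our $\poly(n)$ paths $Q$ has a loose hub. Suppose first that some hub of $Q$ is not plain. It is equal or adjacent to the vertex $m$ of a valve. The component of $m$ contains $Q$, which has more than $r$ edges. Since the valve is not critical, $m$ is not full. So the hub is loose.

Suppose next that all hubs of $Q$ are plain. Call a hub of $H_0$ \emph{promising} if it has a free open edge or is eligible for some cluster. In a subpath without promising hubs, all open edges touch one cluster, so the homes are within distance $2L'+D\le3L'$ of each other. As $Q$ moves a distance $L''$ away from $C$, it has $\Omega(L''/L')$ promising hubs whose homes are pairwise more than $6L'$ apart.

An eligible hub becomes loose if a specified cluster is marked. A hub with a specified free open edge becomes loose if that edge is marked, no adjacent edge is marked, and none of the at most two clusters within distance $4$ of the edge is marked. Each of these events has probability at least $p/2$, and it depends only on coins within distance $3L'$ of the home. The events are therefore independent, and w.h.p.\ one of them occurs.

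If an edge of $Q$ is deleted or moved, both its former ends become loose. Hence the selected hub $w$ of $Q$ is joined to a loose hub by a subpath of $Q$ that is still present in $H$. Given $R$, let $Y$ be the set of vertices of $R$ that are not full or are incident to $\partial R$. Then $|Y|\le g(R)$. If $w\in R$, the subpath contains a vertex of $Y$ or a neighbor of one. So $R$ contains at most $(r+1)|Y|\cdot O(\log n)$ selected hubs. The new hubs in $R$ are not full and belong to $Y$. This gives the first property.
\end{proof}

\begin{lemma}\label{lem:match}
Line~\ref{ln:match} can be executed in $\poly(\Delta,\log n)$ rounds.
\end{lemma}
\begin{proof}
Take $W$ from Lemma~\ref{lem:loosen}; the algorithm does not need to know it. An $r$-core $S$ is connected and has $g(S)=r-x(S)<r$. So it has fewer than $\ell r$ vertices in $W$, and its homes have diameter $\poly(\Delta,\log n)$. As $x(S)\in[r]$, we can compute $\cS$ within the claimed time.

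Let $H'=H/\cS$. By Lemma~\ref{lem:core}(c), $\Delta(H')\le r$ and $\Gamma(H')\le r$. Let $W'$ consist of the contracted vertices and the uncontracted vertices of $W$. If $R'\subseteq V(H')$ has preimage $R$ and contains $a$ contracted vertices, then
\[
g(R')=g(R)+\sum_{S\in\cS,\ S\subseteq R}x(S)\ge g(R)+a .
\]
Hence $|W'\cap R'|\le\ell g(R)+a\le\ell g(R')$. Also, $H'-W'$ is a subgraph of $H-W$. By Lemma~\ref{lem:augment}, for any matching of $H'$, every uncovered full vertex has an improving path within distance $\poly(\Delta,\log n)$. Start with the empty matching, visit the full vertices in any order, and switch along such a path whenever the visited vertex is uncovered. By (T2), this takes $\poly(\Delta,\log n)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
The invariants hold initially. They are maintained through Line~\ref{ln:merge} by Lemmas~\ref{lem:core}, \ref{lem:merge} and~\ref{lem:loop} and Claim~\ref{clm:split}. The permutations in Line~\ref{ln:final} exist, since a hub has at most $j-1$ ports and at most one of them is on an edge of $M$. The graph $H/\cS-M$ has maximum degree at most $j-2$ and $\Gamma\le j-1$. The hub graph after Line~\ref{ln:final} arises from it by deletions and splittings. So the invariants hold for level $j-1$.

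After level $2$, no edge is open. After Line~\ref{ln:end}, the graph $F$ is $G$ without the blocking edges, and it is properly colored from $[\Delta+1]$. By Lemma~\ref{lem:remove}, the blocking edges form one more color class. There are $\poly(\Delta,\log n)$ operations, and each takes $\poly(\Delta,\log n)$ rounds.
\end{proof}

\section{Faster Algorithms with More Colors}

When $s$ is large, a random partition of the edges reduces the degree before we run Algorithm~\ref{alg}.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Let $\epsilon=s/\Delta$. By Corollary~\ref{cor:reduce} and (T3), we may assume that $\Gamma(G)\le(1+\epsilon/2)\Delta$, and it suffices to find a $(\Delta+s)$-edge-coloring w.h.p. Let $c$ be a large constant. If $\Delta<c\epsilon^{-2}\log n$, apply Theorem~\ref{thm:core} with the degree bound $\Delta+s-2$.

Otherwise, assign each edge independently and uniformly to one of $q=\lfloor\epsilon^2\Delta/(c\log n)\rfloor$ subgraphs. Let $d=\lceil(1+3\epsilon/4)\Delta/q\rceil=O(\epsilon^{-2}\log n)$. By the Chernoff bound, w.h.p.\ all subgraphs have maximum degree at most $d$. For an odd set $S$ with $|S|\ge3$, a given subgraph has at most $(1+\epsilon/2)\Delta(|S|-1)/(2q)$ edges inside $S$ in expectation. It has more than $d(|S|-1)/2$ with probability at most
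\[
\exp\bigl(-\Omega(\epsilon^2\Delta|S|/q)\bigr)\le n^{-\Omega(c)|S|}.
\]
By a union bound over all sets and subgraphs, w.h.p.\ every subgraph has $\Gamma\le d$. We color the subgraphs in parallel by Theorem~\ref{thm:core}, with separate palettes. This takes $\poly(1/\epsilon,\log n)$ rounds, and the number of colors is
\[
q(d+2)\le(1+3\epsilon/4)\Delta+3q\le\Delta+s.\qedhere
\]
\end{proof}

\subsection{A Lower Bound for Bipartite Multigraphs}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $w=\lfloor\Delta/2\rfloor$ and $a=\lfloor w/(3(s+1))\rfloor$. We may assume that $a\ge3$. Take a path and replace each edge by a bundle of $w$ parallel edges. In a $(\Delta+s)$-edge-coloring, let $C_0,C_1,\dots$ be the color sets of the bundles. Both $C_i$ and $C_{i+2}$ lie in the complement of $C_{i+1}$, which has at most $w+s+1$ colors. So $|C_i\setminus C_{i+2}|\le s+1$, and $|C_0\setminus C_{2a}|\le w/3$. It follows that
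\[
|C_0\cap C_{2a}|\ge2w/3\qquad\text{and}\qquad|C_0\cap C_{2a+1}|\le w/3 .
\]
Consider the two instances with $2a+1$ and with $2a+2$ bundles. Choose the identifiers so that the $(a-2)$-neighborhoods of the first and last bundles are the same in both. With at most $a-2$ rounds, the colors of these two bundles have the same joint distribution in both instances. No outcome is valid for both, so the algorithm fails on one of them with probability at least $1/2$.
\end{proof}

\begin{thebibliography}{CHLPU18}\small

\bibitem[BBN26]{BBN26} Y.~Bourreau, S.~Brandt, and A.~Narayanan. Fast distributed $(\Delta+1)$-edge coloring in bipartite graphs. arXiv:2610.22690, 2026.

\bibitem[BD25]{BD25} A.~Bernshteyn and A.~Dhawan. Fast algorithms for Vizing's theorem on bounded degree graphs. \emph{J. Combin. Theory Ser. B}, 2025. arXiv:2303.05408.

\bibitem[Ber22]{Ber22} A.~Bernshteyn. A fast distributed algorithm for $(\Delta+1)$-edge-coloring. \emph{J. Combin. Theory Ser. B}, 152, 2022.

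\bibitem[CHLPU18]{CHLPU18} Y.-J.~Chang, Q.~He, W.~Li, S.~Pettie, and J.~Uitto. The complexity of distributed edge coloring with small palettes. In \emph{SODA}, 2018.

\bibitem[Chr23]{Chr23} A.~B.~G.~Christiansen. The power of multi-step Vizing chains. In \emph{STOC}, 2023.

\bibitem[CHYZ24]{CHYZ24} G.~Chen, Y.~Hao, X.~Yu, and W.~Zang. A short proof of the Goldberg--Seymour conjecture. arXiv:2407.09403, 2024.

\bibitem[CJZ25]{CJZ25} G.~Chen, G.~Jing, and W.~Zang. Proof of the Goldberg--Seymour conjecture on edge-colorings of multigraphs. \emph{J. Comb. Optim.}, 50(3):23, 2025.

\bibitem[CLP16]{CLP16} E.~Cs\'oka, G.~Lippner, and O.~Pikhurko. K\H{o}nig's line coloring and Vizing's theorems for graphings. \emph{Forum Math. Sigma}, 4, 2016.

\bibitem[Dha23]{Dha23} A.~Dhawan. Edge-coloring algorithms for bounded degree multigraphs. arXiv:2307.06579, 2023.

\bibitem[Edm65]{Edm65} J.~Edmonds. Paths, trees, and flowers. \emph{Canad. J. Math.}, 17, 1965.

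\bibitem[FGK17]{FGK17} M.~Fischer, M.~Ghaffari, and F.~Kuhn. Deterministic distributed edge-coloring via hypergraph maximal matching. In \emph{FOCS}, 2017.

\bibitem[GHK18]{GHK18} M.~Ghaffari, D.~G.~Harris, and F.~Kuhn. On derandomizing local distributed algorithms. In \emph{FOCS}, 2018.

\bibitem[GKM17]{GKM17} M.~Ghaffari, F.~Kuhn, and Y.~Maus. On the complexity of local distributed graph problems. In \emph{STOC}, 2017.

\bibitem[GKMU18]{GKMU18} M.~Ghaffari, F.~Kuhn, Y.~Maus, and J.~Uitto. Deterministic distributed edge-coloring with fewer colors. In \emph{STOC}, 2018.

\bibitem[Gol73]{Gol73} M.~K.~Goldberg. On multigraphs of almost maximal chromatic class. \emph{Diskret. Analiz}, 23, 1973.

\bibitem[Kah96]{Kah96} J.~Kahn. Asymptotics of the chromatic index for multigraphs. \emph{J. Combin. Theory Ser. B}, 68, 1996.

\bibitem[LS93]{LS93} N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica}, 13, 1993.

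\bibitem[Pla13]{Pla13} M.~Plantholt. A combined logarithmic bound on the chromatic index of multigraphs. \emph{J. Graph Theory}, 73, 2013.

\bibitem[RG20]{RG20} V.~Rozho\v{n} and M.~Ghaffari. Polylogarithmic-time deterministic network decomposition and distributed derandomization. In \emph{STOC}, 2020.

\bibitem[Sey79]{Sey79} P.~D.~Seymour. On multi-colourings of cubic graphs, and conjectures of Fulkerson and Tutte. \emph{Proc. London Math. Soc.}, 38, 1979.

\bibitem[Sha49]{Sha49} C.~E.~Shannon. A theorem on coloring the lines of a network. \emph{J. Math. Physics}, 28, 1949.

\bibitem[SV19]{SV19} H.-H.~Su and H.~T.~Vu. Towards the locality of Vizing's theorem. In \emph{STOC}, 2019. arXiv:1901.00479.

\bibitem[Viz64]{Viz64} V.~G.~Vizing. On an estimate of the chromatic class of a $p$-graph. \emph{Diskret. Analiz}, 3, 1964.

\end{thebibliography}

\end{document}
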